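# DECIDING WHETHER A KNOT IN THE 3-SPHERE IS LARGE IS NP-COMPLETE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A knot in the 3-sphere is *large* if its exterior contains a closed incompressible surface, other than a sphere, that is not parallel to the boundary. Otherwise it is *small*. Many theorems on Dehn surgery and character varieties assume smallness, so one would like to be able to test for it. This is easy in some families: two-bridge knots are small by Hatcher and Thurston [16], and Oertel [28] settled the case of Montesinos knots. For arbitrary knots there is an algorithm based on work of Jaco and Oertel [17]. Burton, Coward and Tillmann [5, 7] made it practical, although their worst-case running time is doubly exponential. As far as we know, no lower bound on the complexity of the problem has been established.

Some other problems about surfaces are known to be NP-hard. Agol, Hass and Thurston [3] treated the genus of a knot in an arbitrary 3-manifold, and Burton, de Mesmay and Wagner [6] treated non-orientable surfaces of given genus. In the 3-sphere, Lackenby [21] proved hardness for the Thurston complexity of an unoriented link and for the sublink problem. Further problems on links and diagrams were added in [18, 26]. However, hardness need not persist when one restricts to a single knot in the 3-sphere. The genus problem, for instance, then lies in NP ∩ co-NP [3, 22].

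We show that two basic problems about surfaces are hard even for a single classical knot.

**The large knot problem**

The input is a diagram of a knot $K$ in the 3-sphere, and the question is whether $K$ is large.

**Theorem 1.1.** *The large knot problem is NP-complete. It remains NP-hard for hyperbolic knots.*

**The boundary slope problem**

A slope is a *boundary slope* of $K$ if it is the slope of the boundary curves of an orientable, incompressible, boundary-incompressible surface in the exterior. Hatcher [15] proved that a knot has only finitely many. In this problem, the input is a diagram of $K$ and an element of $\mathbb Q\cup\{\infty\}$, and the question is whether this is a boundary slope.

**Theorem 1.2.** *The boundary slope problem is NP-hard, even when the knot is hyperbolic and the slope is the meridian.*

**The method**

The idea of encoding choices by signs comes from Lackenby's paper [21]. There, a surface makes a collection of sign choices, and a large parameter in the construction forces these choices to be balanced. In a second reduction, a graph is converted into a link so that subgraphs become sublinks. Our reduction resembles both. The vertices of a graph become components of a link in the double branched cover of our knot. A surface chooses a sign at each crossing, and the signs can be balanced only if they single out the sublink given by a clique.

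The large parameter in [21] is the genus of a companion knot. We cannot use companions, since every satellite knot is large. The main difficulty is that, when the graph has no clique, essential surfaces of *every* genus have to be excluded. We use high Dehn twisting along the curves of a sequence of pants decompositions. This is the technique by which Agol [2] found small links with many components, and Worden [30] found small knots of large Heegaard genus. Their amount of twisting comes from Hatcher's finiteness theorem, which supplies no polynomial bound. We replace that step with an inequality for actions on trees, which shows that polynomially many twists are enough.

**Unresolved issues**

We do not know whether it is hard to detect an essential *planar* meridional surface, that is, an essential tangle decomposition. Our argument also says nothing about alternating knots or knots of bounded bridge number.

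## 2. The large knot problem is in NP

We will use the following standard lemma here and in Section 6.

**Lemma 2.1.** *Cut a compact orientable 3-manifold $Y$ along disjoint properly embedded annuli. Let $Y'$ be the result, and let $A\subset\partial Y'$ consist of the copies of the annuli. Suppose that $A$ and $\partial Y'-A$ are incompressible in $Y'$, and that no properly embedded disc in $Y'$ meets $A$ in a single spanning arc. Then $\partial Y$ is incompressible.*

*Proof.* Take a compression disc meeting the annuli in as few components as possible. Closed curves and non-spanning arcs could be removed by surgery on the disc, so there are none. The intersection is non-empty, because $\partial Y'-A$ is incompressible. An outermost arc then cuts off a disc of the forbidden type. $\square$

An $I$-bundle contains no disc meeting its vertical boundary in a single spanning arc. This is clear for a product, and a twisted bundle is double covered by a product.

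Let $K$ be large, and triangulate its exterior $Y$ in polynomial time. If $Y$ contains an essential torus, then $K$ is a satellite, and this has a polynomial-time certificate by Haraway and Hoffman [13].

Otherwise, $Y$ contains a closed incompressible surface of genus at least two. The normal summands of a least weight representative are incompressible ([17], [24, Theorem 4.1.36]). So there is a closed incompressible fundamental surface $\Sigma$ with $\chi(\Sigma)<0$. Its co-ordinates have polynomially many digits [14], and its connectedness and Euler characteristic can be checked in polynomial time [3]. It remains to certify that the manifold $Y_1$, obtained by cutting $Y$ along $\Sigma$, has incompressible boundary.

The regions between parallel normal discs form an $I$-bundle in $Y_1$, the parallelity bundle. The algorithm of [22, Section 9] finds, in polynomial time, a handle structure for its complement, the topological type of each of its components, and the positions of the vertical annuli. The algorithm of [3] also determines which boundary curves of these annuli lie in the same horizontal boundary component. These data determine $Y_1$. Only the genera of the base surfaces can be more than polynomially large.

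Whenever a base surface has more than two torus summands, choose a once-punctured orientable subsurface containing all but one of them, and remove the product lying over it. This leaves a manifold $Y_0$ with a union of annuli $A$ in its boundary. Every component of $\partial Y_0-A$ adjacent to $A$ has positive genus.

Attach to each annulus the product of $I$ with any once-punctured orientable surface of positive genus. We claim that the result has incompressible boundary exactly when $\partial Y_0-A$ is incompressible in $Y_0$ and no disc in $Y_0$ meets $A$ in a single spanning arc. These conditions are sufficient by Lemma 2.1, since the first implies that $A$ is incompressible. The first is clearly necessary. If the second fails, boundary-compressing the annulus gives a disc whose boundary has positive genus on both sides. This proves the claim.

The criterion does not depend on the genera of the attached surfaces. So $\partial Y_1$ is incompressible if and only if $\partial Y_2$ is, where $Y_2$ is formed using once-punctured tori. We can triangulate $Y_2$ in polynomial time, and having incompressible boundary is in NP by Lackenby [22, 23]. The vector of $\Sigma$, together with the certificate for $Y_2$, therefore certifies that $K$ is large.

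## 3. The construction of the knots

We first construct a closed 3-manifold $M$ with an involution. The knot will be the branch set in the quotient.

**The diagram.** A word in the letters $\sigma_1,\dots,\sigma_n$ describes $n+1$ wires running from left to right across a disc $\Omega$. The letter $\sigma_j$ is a crossing, with no over/under information, between the wires in positions $j$ and $j+1$. The word is *pure* if each wire ends in its initial position. It is *good* if it contains $\sigma_n$ and, for each $j<n$, the letter $\sigma_j$ occurs before the first $\sigma_{j+1}$, after the last, and between any two.

Fix a good pure word. Doubling $\Omega$ gives a sphere with a reflection. The wires become simple closed curves $c_0,\dots,c_n$, called *strands*. Let $D$ be their union, and let $t$ be its number of crossings. The complementary *regions* are discs. Each has a *height* between $0$ and $n+1$, which is the number of wires below it. There is a single *bottom* region of height $0$ and a single *top* region of height $n+1$.

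Every letter occurs at least twice in the doubled word, so the four regions at a crossing are distinct. The cell structure dual to $D$ consists of $t$ squares. We take it to be symmetric, with $\Omega$ a union of squares.

**The block.** Let $Q$ be $[-1,1]^2$ with small neighbourhoods of its corners removed. Let $\theta$ be the angular co-ordinate on $S^1$. The *block* $B$ is obtained from $Q\times S^1$ by removing thin open tubes about two arcs: the horizontal midline of $Q$ at level $\theta=0$, and the vertical midline at level $\theta=\pi$. Its boundary consists of four pairs of pants over the sides of $Q$, four *corner annuli* and two *tube annuli*.

The fixed set of $\theta\mapsto-\theta$ consists of four hexagons, which we call *black*. They meet each pair of pants in three *seams* and each annulus in two *black arcs*. They cut $B$ into two truncated octahedra. The faces of each are the four black hexagons, four halves of pairs of pants, and six squares which are halves of annuli. There is one square for each pair of black faces. This is the block used by Agol [2], in the form that it takes in the shadow links of Costantino and Thurston [9].

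We need a second set of co-ordinates. Identify a truncated octahedron with the cube $[0,1]^3$, with co-ordinates $(x,y,z)$, minus neighbourhoods of its four vertical edges. The black faces at $\theta=0$ are $y=0$ and $y=1$, and the others are $x=0$ and $x=1$. The halves of the tube annuli are the bands
$$\{z=0,\ 1/3\le x\le 2/3\},\qquad \{z=1,\ 1/3\le y\le 2/3\}.$$
Doubling gives $B=\Pi\times[0,1]$. Here $\Pi$ is the plane, minus small discs about the points of $\mathbb Z^2$, modulo the group generated by the half-turns about these points. We choose this identification to preserve orientation.

The block has two properties that we will use.

* **(B1)** The union of any one of the six annuli with its two adjacent pairs of pants carries $\pi_1(B)$. For a tube annulus, this union is an end of $\Pi\times[0,1]$. The other cases follow from the symmetry of the octahedron.
* **(B2)** The group $\pi_1(B)$ is free on elements $g_1,g_2,g_3$ such that the cores of the six annuli are represented by the $g_i$ and the $g_ig_j^{-1}$. Indeed, $B$ deformation retracts to the graph with a vertex in each half and an edge through each black face.

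**The manifold.** Place a block over each dual square, with the tubes over the strands, making mirror-image choices in the two hemispheres. Glue adjacent blocks along their pairs of pants by $\theta\mapsto\theta$ or $\theta\mapsto\theta+\pi$, whichever matches the tubes. The result is an oriented manifold $X$, with one boundary torus for each region and one for each strand. The reflection of the sphere, combined with $\theta\mapsto-\theta$, defines an orientation-preserving involution $h$ of $X$.

On a boundary torus $T$, let $m$ be the class of a boundary curve of a pair of pants. Orient the black arcs coherently across $m$, and let $l\in H_1(T;\mathbb Q)$ be half their sum. We require $m\cdot l=1$ in the boundary orientation, which determines $(m,l)$ up to a simultaneous change of sign. On a strand torus, $l$ is integral. On a region torus, either $l$ or $l+m/2$ is integral.

Choose a positive rational *coefficient* $\rho_T$ for each torus. We require that tori exchanged by $h$ have equal coefficients, and that $l-\rho_Tm$ is integral on each region torus. Write $\rho_i$ for the coefficient of $c_i$. Let $M$ be obtained by Dehn filling each $T$ along the slope of $l-\rho_Tm$. Note that $m$ generates the fundamental group of each solid torus that fills a region.

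The involution $h$ preserves the filling slopes and acts as $-1$ on each invariant torus. So it extends over $M$ in the standard way. Let $K\subset M/h$ be the image of its fixed set.

**Lemma 3.1.** *The quotient $M/h$ is the 3-sphere. A diagram of $K$ can be constructed in time polynomial in $t$ and in the numerators and denominators of the coefficients. If $\rho_1,\dots,\rho_n\in\mathbb Z+\frac12$, then $K$ can be made a knot by adding $0$ or $1$ to the coefficient of each of the top and bottom regions.*

*Proof.* First fill each strand torus along $m$ instead. The slopes on the region tori meet the circle fibre once, so we obtain a circle bundle $E$ over the sphere. The quotient $E/h$ is the part of $E$ over $\Omega$, with each fibre over $\partial\Omega$ folded by a reflection.

We trivialise this part explicitly. Take a section that equals $\theta=0$ on each square, except in thin strips along the interior sides, across which it turns through integer multiples of $\pi$. The gluing maps prescribe the parities of these integers. The section extends over an interior vertex when their signed sum around that vertex is the value $\pm2\rho_T$ given by the filling slope. Start with integers $0$ and $1$ of the correct parities. The error at each interior vertex is then even, and we correct it along a path of sides from that vertex to $\partial\Omega$. Finally, extend the section over the half-discs at the vertices on $\partial\Omega$.

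In the resulting product $\Omega\times S^1$, the strands give $n+1$ arcs, and the fixed points of the folds trace a closed 2-braid on the boundary. All of these wind an explicit, polynomially bounded number of times. Adding $1$ to the coefficient of a region meeting $\partial\Omega$ changes the 2-braid by a half-twist at that region.

Regard $\Omega\times S^1$ as a Heegaard solid torus of $S^3$, with complement $\partial\Omega\times D^2$. Folding the boundary amounts to collapsing each $D^2$ onto a diameter, which does not change the homeomorphism type of $S^3$. Thus $E/h=S^3$, the branch set is the 2-braid, and the $n+1$ arcs have their endpoints on it. Changing the strand fillings replaces neighbourhoods of these arcs by rational tangles, by the Montesinos trick [27]. The tangles are determined by the $\rho_i$ and the framings $l$. This gives the diagram.

If $\rho_i\in\mathbb Z+\frac12$, the filling slope is congruent to $m$ modulo $2$. So the replacement for $c_i$ does not change how the four ends of the tangle are paired. Only the tangle for $c_0$ remains to be considered. The ends of its arc divide $\partial\Omega$ into two intervals, one through the top region and one through the bottom. Our four choices realise all parities of half-twists on these intervals.

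In one choice, the 2-braid has two components with one end of the arc on each. In another, it has one component. These give two different pairings of the four ends outside the tangle, with no extra closed curves. At least one differs from the pairing inside the tangle, and so gives a knot. $\square$

**Lemma 3.2.** *Suppose that $K$ is a knot, each strand has at least seven crossings, and each region has coefficient at least four. Then $K$ is hyperbolic.*

*Proof.* As in [2], realise each half of each block as a regular ideal octahedron. This makes the interior of $X$ hyperbolic, with cusp neighbourhoods that have disjoint interiors and whose boundaries are tiled by unit squares. On a torus made from $d$ annuli, $m$ and $l$ are orthogonal and have lengths $2$ and $d$. Hence each filling slope has length at least $\max\{2\rho_T,d\}>6$.

By the 6-theorem [1, 20] and geometrisation, $M$ is hyperbolic. By the orbifold theorem [4], $h$ is conjugate to an isometry, so its fixed set is a simple closed geodesic. The complement of such a geodesic is hyperbolic [19], and it double covers $S^3-K$. $\square$

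## 4. The reduction

We reduce from the NP-complete problem of deciding whether a graph $\Gamma$, with vertices $1,\dots,n$, has a clique of size $k$. By adding a vertex and increasing $k$, we may assume that vertex $1$ is adjacent to all the others, and that $2\le k\le n$.

**The word.** Label the wires starting in positions $1,\dots,n$ by the vertices, and label the top wire $0$. Put
$$\Delta=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{n-1}\cdots\sigma_1).$$
In $\Delta^2$, any two of the wires $1,\dots,n$ cross twice. For each edge $ij$ of $\Gamma$, replace one crossing of wires $i$ and $j$ by three consecutive crossings. Then insert a fresh copy of $\Delta^2$ before every letter and at the end. Call the result $w$. We use the pure word
$$w\,(\sigma_n\cdots\sigma_1)(\sigma_1\cdots\sigma_n)\,\Delta^2 .$$

This word is good. Each copy of $\Delta$ is good as a word in $\sigma_1,\dots,\sigma_{n-1}$, and the word begins and ends with such copies. Between successive copies there is at most one letter, apart from the bracketed subword, in which the two occurrences of $\sigma_{j+1}$ are separated by $\sigma_j$.

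We have $t=O(n^4)$. In $\Omega$, wire $0$ crosses each other wire twice. There is an integer $L$ such that distinct wires $i,j\ge1$ cross $2L$ times if $ij$ is an edge, and $2L-2$ times otherwise.

A *signing* assigns $\epsilon_v=\pm1$ to each crossing $v$ of $D$, with mirror-image crossings receiving the same sign. Its *matrix* has zero diagonal and entries
$$a_{ij}=\frac14\sum_{v\in c_i\cap c_j}\epsilon_v .$$
The matrices that arise are precisely the symmetric integer matrices with zero diagonal such that $|a_{0i}|\le1$, $|a_{ij}|\le L$ for edges, and $|a_{ij}|\le L-1$ for non-edges. In each row, the sum of the absolute values is at most $t/4$.

A vector $(\ell_0,\dots,\ell_n)$ is *balanced* for a signing if
$$\rho_i\ell_i=2\sum_j a_{ij}\ell_j\qquad(0\le i\le n).$$
The existence of a singular signing of a symmetric matrix is known to be a hard problem [8]. We will need a version that tolerates small errors, and we obtain it directly.

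**The coefficients.** Let $C\ge6$ be the universal integer in Proposition 4.3 below, and set $R=Ct^3+\frac14$.

For a $k$-element subset $J$ of $\{1,\dots,n\}$ containing $1$, define a symmetric *model matrix* as follows. Put $a_{0i}=1$ for $i\in J$, put $a_{ij}=L$ for distinct $i,j\in J$, and put $a_{1j}=1$ for each vertex $j\notin J$. The remaining entries are zero. Its row sums are at most $(n-1)L+1\le t$. Write $b=(a_{0i})_{i\ge1}$ and $A=(a_{ij})_{i,j\ge1}$, and set
$$\xi=(R-A)^{-1}b,\qquad r=b\cdot\xi .$$
The geometric series for $(R-A)^{-1}$ shows that every entry of $\xi$ is positive. The number $r$ does not depend on $J$. By symmetry, $\xi$ is found by solving at most three linear equations. So the numerator and denominator of $r$ are polynomially bounded.

Set $\rho_0=2r$ and $\rho_i=2R$ for $i\ge1$. Give each region the least permissible coefficient that is at least $R^8$, and adjust the top and bottom regions as in Lemma 3.1. By Lemmas 3.1 and 3.2, we obtain in polynomial time a diagram of a hyperbolic knot $K$. Theorem 1.2 and the rest of Theorem 1.1 follow from the next result.

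**Proposition 4.1.** *The following are equivalent:*

1. *$\Gamma$ has a clique of size $k$;*
2. *the meridian is a boundary slope of $K$;*
3. *$K$ is large.*

Its proof rests on two propositions, which apply to any knot constructed as in Section 3. They are proved in Sections 6 and 5 respectively.

**Proposition 4.2.** *Suppose that every region has coefficient at least $t+2$, and that some signing has a balanced vector with positive rational entries. Then the meridian is a boundary slope of $K$.*

**Proposition 4.3.** *There is a universal integer $C\ge 6$ with the following property. If $K$ is hyperbolic and large, then there are a signing and numbers $\ell_T\ge0$, one for each torus of $\partial X$, with maximum $1$, such that:*

*(i) $\sum_T\rho_T\ell_T^2\le Ct$;*

*(ii) if $s$ is the maximum of $\ell_T$ over the region tori, and $\ell_i$ is the number for $c_i$, then*
$$\Big|\rho_i\ell_i-2\sum_j a_{ij}\ell_j\Big|\le ts\qquad\text{whenever }\ell_i>2s .$$

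We also need an elementary estimate.

**Lemma 4.4.** *Let $A$ be a square matrix with absolute row sums at most $t$, and let $\|b\|_\infty\le1$ and $\|b\|_1\le t$. Suppose that $\|(R-A)\xi-b\|_\infty\le R^{-3}$ and $|r-b\cdot\xi|\le R^{-3}$. Then*
$$\Big|r-\frac{b\cdot b}{R}-\frac{b\cdot Ab}{R^2}\Big|\le\frac{3t^3}{R^3}.$$

*Proof.* Since $R\ge2t$, the operator norm of $(R-A)^{-1}$ for $\|\cdot\|_\infty$ is at most $2/R$. So $r$ is within $2R^{-3}$ of
$$b\cdot(R-A)^{-1}b=\sum_{j\ge0}\frac{b\cdot A^jb}{R^{j+1}}.$$
The terms with $j\ge2$ total at most $2t^3/R^3$ in absolute value. $\square$

*Proof of Proposition 4.1.* Suppose that (1) holds. Then there is a clique $J$ of size $k$ containing vertex $1$. Its model matrix is the matrix of a signing, and $(1,\xi)$ is balanced. Proposition 4.2 gives (2).

That (2) implies (3), for any knot in the 3-sphere, is a theorem of Culler, Gordon, Luecke and Shalen [10, Theorem 2.0.3].

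Suppose that (3) holds, and apply Proposition 4.3. All coefficients other than $\rho_0$ exceed $Ct$, so (i) forces $\ell_0=1$. It also gives $s^2\le Ct/R^8$, and hence $2ts\le R^{-3}$.

Let $I=\{i\ge1:\ell_i>2s\}$. Divide (ii) by two, and discard the terms with $j\notin I\cup\{0\}$. The total error in each remaining equation is at most $2ts$. So Lemma 4.4 applies to
$$A'=(a_{ij})_{i,j\in I},\qquad b'=(a_{0i})_{i\in I},\qquad \xi'=(\ell_i)_{i\in I}.$$
It also applies to the model matrix, with the same $r$. Subtracting the two estimates gives
$$\left|\frac{k-b'\cdot b'}{R}+\frac{k(k-1)L-b'\cdot A'b'}{R^2}\right|\le\frac{6t^3}{R^3}.$$

Both numerators are integers, and the second has absolute value at most $2t^2$. Since $R>6t^3$, the first must vanish, and then so must the second. The first equality says that $J'=\{i\in I:a_{0i}\ne0\}$ has $k$ elements. The second says that the $k(k-1)$ numbers $a_{0i}a_{ij}a_{0j}$, for distinct $i,j\in J'$, have sum $k(k-1)L$. Each is at most $L$, and equality requires $ij$ to be an edge. So $J'$ is a clique. $\square$

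## 5. From a closed surface to a signing

In this section, we prove Proposition 4.3. Let $G=\pi_1(M)$, and let $\hat G$ be the group of all lifts of $h$ and of the identity to the universal cover of $M$. The first step follows Gordon and Litherland [12].

**Lemma 5.1.** *If $K$ is hyperbolic and large, then $\hat G$ acts on a tree $\mathcal T$ with no point fixed by $G$.*

*Proof.* Start with a closed incompressible surface $\Sigma$ of genus at least two in $S^3-K$. Suppose that there is a disc meeting $K$ once and meeting $\Sigma$ exactly in its boundary, and that this boundary is essential and non-peripheral in $\Sigma-K$. Surger $\Sigma$ along the disc, and repeat for as long as possible.

At every stage, each component of $\Sigma-K$ has negative Euler characteristic and is homotopic in $S^3-K$ to an essential subsurface of the original. It is therefore $\pi_1$-injective. The process stops, because the number of punctures increases while $\chi(\Sigma-K)$ is unchanged. Keep one component $\Sigma$ of the final surface.

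This meets $K$ in an even number of points, and in at least four if it is a sphere. So its preimage $F$ in $M$ has no sphere components. Suppose that $F$ is compressible. The equivariant loop theorem [25] gives a compression disc that is disjoint from its image under $h$, or is invariant and transverse to the fixed set. This projects to an embedded disc meeting $K$ at most once. By the choice of $\Sigma$, the boundary of the projected disc bounds a disc in $\Sigma$ meeting $K$ at most once. Lifting that disc gives a contradiction.

So $F$ is two-sided, incompressible and invariant. Let $\mathcal T$ be the tree dual to its preimage in the universal cover. The action of $G$ has no fixed point, since $M$ is closed. $\square$

For an isometry $g$ of $\mathcal T$, write $|g|$ for its translation length. Write $\operatorname{Min}(g)$ for its axis if $|g|>0$, and for its fixed subtree otherwise. We use the following standard facts [11, 29].

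* **(T1)** $d(p,gp)=|g|+2d(p,\operatorname{Min}(g))$ for every point $p$.
* **(T2)** If $\operatorname{Min}(a)$ and $\operatorname{Min}(b)$ intersect, then $|ab|\le|a|+|b|$. If they are at distance $\delta>0$, then $|ab|=|a|+|b|+2\delta$, and the axis of $ab$ meets them in segments of lengths $|a|$ and $|b|$.
* **(T3)** Finitely many pairwise intersecting subtrees have a common point.

Let $\ell_T$ be the translation length of the curve $m$ on $T$, and let $\lambda=\max_T\ell_T$.

**Lemma 5.2.** *For each block, some point of $\mathcal T$ is moved at most $2\lambda$ by each of the generators $g_1,g_2,g_3$ in (B2).*

*Proof.* Since $|g_ig_j^{-1}|\le\lambda$, (T2) shows that the sets $\operatorname{Min}(g_i)$ are pairwise within $\lambda/2$. Their closed $\lambda/4$-neighbourhoods have a common point by (T3). Now apply (T1). $\square$

The next lemma is the reason for using good words.

**Lemma 5.3.** $\lambda>0$.

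*Proof.* Call a subgroup *elliptic* if it fixes a point. Suppose that $\lambda=0$. By Lemma 5.2, the group of each block is elliptic. We will show that $G$ is elliptic, contrary to Lemma 5.1.

Read the doubled word cyclically, and call a gap between consecutive letters a *time*. At time $\tau$, let $P_j(\tau)$ be the pair of pants dual to the edge of $D$ in position $j$. Let $V_j(\tau)$ be the solid torus filling the region of height $j$. Put
$$Y_k(\tau)=V_0\cup P_1(\tau)\cup V_1(\tau)\cup\dots\cup P_k(\tau)\cup V_k(\tau).$$
Let $H_k(\tau)$ be the image of its fundamental group in $G$, based in $V_0$.

Consider a letter $\sigma_j$, with block $B$ and adjacent times $\tau_-$ and $\tau_+$. If $k<j$, then $Y_k(\tau_-)=Y_k(\tau_+)$. If $k>j$, then $B\cap Y_k(\tau_\pm)$ is connected and carries $\pi_1(B)$, by (B1). The one remaining solid torus $V_j(\tau_\mp)$ is attached to $B$ along an annulus that carries its fundamental group. So each of $Y_k(\tau_\pm)$ carries the fundamental group of $Y_k(\tau_-)\cup B\cup Y_k(\tau_+)$. We deduce that *$H_k(\tau)$ can change only at a letter $\sigma_k$.*

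We prove by induction on $k$ that $H_k(\tau)$ is elliptic for every $\tau$. For $k=1$, it is carried by a pair of pants, which lies in a block. Assume the statement for some $k\le n$. As the word is good, we can move $\tau$, without passing a letter $\sigma_{k+1}$, to the time $\tau_-$ just before a letter $\sigma_k$. This does not change $H_{k+1}(\tau)$. Let $B$ be the block of that letter. Move the basepoint within $Y_{k-1}(\tau_-)$ to the annulus $A=B\cap V_{k-1}(\tau_-)$, and consider the images in $G$ of
$$\pi_1(Y_{k-1}(\tau_-)),\qquad \pi_1(A\cup P_k(\tau_-)),\qquad \pi_1(A\cup P_k(\tau_+)).$$

The first and second lie in $H_k(\tau_-)$. The first and third lie in $H_k(\tau_+)$. The second and third generate the group of $B$, by (B1). So their fixed subtrees intersect in pairs, and have a common point by (T3). Together, the three groups generate $H_{k+1}(\tau_-)$. This completes the induction.

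The group $H=H_{n+1}(\tau)$ is independent of $\tau$. Each space $Y_{n+1}(\tau_-)\cup B\cup Y_{n+1}(\tau_+)$ has a based lift to the cover of $M$ corresponding to $H$. The lifts for consecutive letters agree on the space $Y_{n+1}(\tau)$ that they share. Each pair of pants and each solid torus is present for a cyclic interval of times, so the lifts fit together. They give a lift of the union of $X$ with the solid tori of the regions. This union carries $G$, and hence $H=G$. $\square$

Rescale $\mathcal T$ so that $\lambda=1$.

For points $p,q\in\mathcal T$ and an isometry $g$ with $|g|>0$, orient the axis in the direction of translation. Let $\langle g;p,q\rangle$ be $|g|$ times the signed distance from the projection of $p$ to the projection of $q$ on this axis. Set $\langle g;p,q\rangle=0$ if $|g|=0$.

**Lemma 5.4.** *If $abc=1$, and each of $a,b,c$ moves both $p$ and $q$ at most $\eta$, then*
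$$|\langle a;p,q\rangle+\langle b;p,q\rangle+\langle c;p,q\rangle|\le21\eta^2 .$$

*Proof.* Let $d=d(p,q)$. If $d\le7\eta$, then each term has absolute value at most $7\eta^2$.

Suppose that $d>7\eta$, and let $g\in\{a,b,c\}$. By (T1), the segment $[p,q]$ lies in $\operatorname{Min}(g)$, except for at most $\eta/2$ at each end. So $g$ translates this middle part towards $q$ by a signed amount $\kappa(g)=\pm|g|$. Moreover $\langle g;p,q\rangle=\kappa(g)(d-e_g)$, where $0\le e_g\le\eta$.

Apply $c$, $b$ and $a$ in turn to the midpoint of $[p,q]$. It stays in the middle part and returns to its starting position. Hence $\kappa(a)+\kappa(b)+\kappa(c)=0$, and the sum has absolute value at most $3\eta^2$. $\square$

*Proof of Proposition 4.3(i).* All implied constants in this proof are universal.

Insert a collar $P\times[0,1]$ at each of the $2t$ pairs of pants in $X$, and continue the black arcs vertically across the collars. We define a $\pi_1(X)$-equivariant map $f$ from the universal cover $\tilde X$ to $\mathcal T$. On a lifted block, first map to the Cayley tree of $\langle g_1,g_2,g_3\rangle$, using a fixed homotopy equivalence from $B$ to a rose. Then map that tree to $\mathcal T$, using the orbit of the point in Lemma 5.2. For a fixed metric on $B$, this map is $O(1)$-Lipschitz. Extend $f$ across the collars along geodesics. We have no bound on the lengths of these geodesics.

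Let $T$ be a torus with $\ell_T>0$, and fix a lift of it. Its stabiliser commutes with $m$, and so acts by translations on the axis of $m$. For a path $\gamma$ in $T$, lift it, apply $f$, and project to this axis. Let $\mu(\gamma)$ be the signed distance between the resulting endpoints. Then $\mu$ is additive. On loops, it is a homomorphism that kills the filling slope and satisfies $\mu(m)=\pm\ell_T$. Therefore
$$\rho_T\ell_T^2=\mu(m)\mu(l)=\frac12\sum_\gamma\mu(m)\mu(\gamma),$$
where $\gamma$ runs over the black arcs of $T$ in the blocks and collars. Each term is unchanged if we reverse the axis, or if we reverse both $m$ and $\gamma$. When $\ell_T=0$, we declare all the terms to be zero.

Now sum over $T$. Each of the $12t$ arcs in blocks contributes $O(1)$. We group the other arcs by collar.

Fix a collar $P\times[0,1]$ and a lift of one of the two hexagons of $P$. Let $p$ and $q$ be the images under $f$ of its centre at the two ends of the collar. The three boundary lines adjacent to the lifted hexagon, oriented as the boundary of $P$, give elements $a,b,c$ with $abc=1$ in a suitable order. These move $p$ and $q$ by $O(1)$.

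Each of the six black arcs in the collar lifts to an arc over a corner of the hexagon. Its endpoints map to within $O(1)$ of $p$ and $q$. If the three curves $m$ are oriented as $\partial P$, the convention $m\cdot l=1$ directs all six arcs the same way along $[0,1]$. So the collar contributes
$$\pm\big(\langle a;p,q\rangle+\langle b;p,q\rangle+\langle c;p,q\rangle\big)+O(1).$$
This is $O(1)$ by Lemma 5.4. The total is therefore $O(t)$. $\square$

*Proof of Proposition 4.3(ii).* Call $c_i$ *long* if $\ell_i>2s$. Fix a lift of the torus of a long strand, and orient the axis of $m$ in the direction of translation.

A lifted seam ending on this lifted torus has its other end on a boundary line belonging to a region. Let $a$ generate the stabiliser of that line, so that $|a|\le s$. Two consecutive seams along a lift of $m$ are sides of a common hexagon. So their elements $a$ and $a'$ can be chosen with $aa'=m^{\pm1}$. Since $\ell_i>2s$, (T2) shows that $\operatorname{Min}(a)$ and $\operatorname{Min}(a')$ meet the axis in disjoint segments of lengths $|a|$ and $|a'|$.

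Define the *position* of a seam to be the midpoint of its segment. By (T2), consecutive positions differ by $\pm\ell_i/2$. Two steps give the translation $m$, so each step in the direction of $m$ is $+\ell_i/2$.

Let $v$ be a crossing on $c_i$. Define $\omega_{i,v}$ to be the change in position along a black arc of the tube annulus at $v$, in the direction of $l$. By the equal spacing just proved, both black arcs give the same number. It is also independent of the orientation of $m$. Adding these changes along $l$, and using the filling relation, we obtain
$$\rho_i\ell_i=\sum_{v\in c_i}\omega_{i,v}.\tag{$*$}$$

Let $c_j$ be the other strand at $v$. The map $(x,y,z)\mapsto(y,x,1-z)$ preserves orientation and exchanges the tubes. So we may assume that the tube of $c_i$ is at $z=0$. The directions of $(m,l)$ can then be taken to be $(\partial_y,\partial_x)$ for $c_i$, and $(\partial_x,\partial_y)$ for $c_j$.

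Fix a lift of the cube. Let $U_{00},U_{10},U_{01},U_{11}$ be the sets $\operatorname{Min}(a)$ for its four corner annuli, indexed by $(x,y)$. The axis for $c_i$ meets all four. It runs from $U_{00}$ to $U_{01}$, and $\omega_{i,v}$ is the signed distance from the midpoint of its segment in $U_{00}$ to the midpoint of its segment in $U_{10}$. The curve $m$ for $c_j$ is a product of the corner elements at $00$ and $10$.

If $U_{00}$ and $U_{10}$ are disjoint, the axis contains the bridge between them, and (T2) gives $|\omega_{i,v}|=\ell_j/2$. If they intersect, then so do their segments on the axis, by (T3). In that case $|\omega_{i,v}|\le s$ and $\ell_j/2\le s$. In both cases,
$$\big|\,|\omega_{i,v}|-\ell_j/2\,\big|\le s.\tag{$**$}$$

Suppose that $c_j$ is also long. Then both axes contain the bridge from $U_{00}$ to $U_{10}$ and the bridge from $U_{00}$ to $U_{01}$. The first bridge is positively oriented for $c_j$, and the second for $c_i$. So each of $\omega_{i,v}$ and $\omega_{j,v}$ is positive exactly when the two axes induce the same orientation on their intersection. In particular, they have the same sign.

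We may therefore define $\epsilon_v$ to be the sign of $\omega_{i,v}$ for any long strand $c_i$ through $v$. We take $\epsilon_v=1$ if there is no such strand or if the number is zero. The construction uses only the action, the cell structure of $X$ and its orientation. Since the action extends to $\hat G$, mirror-image crossings receive the same sign. So we have a signing, and (ii) follows from $(*)$ and $(**)$. $\square$

## 6. From a balanced vector to a meridional surface

*Proof of Proposition 4.2.* Scale the balanced vector so that each $n_i=\ell_i/2$ is a positive even integer. We will construct an $h$-invariant function, and show that one of its level sets is incompressible in $M$.

Choose a smooth, odd, non-decreasing function $\alpha\colon\mathbb R\to\mathbb R$ that vanishes on $[-1/3,1/3]$ and satisfies $\alpha(x+1)=\alpha(x)+1$. Put $\alpha_z(x)=zx+(1-z)\alpha(x)$. Consider a block over a crossing $v$ in $\Omega$, with the tube of $c_i$ at $z=0$ and the tube of $c_j$ at $z=1$. Define
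$$\psi(x,y,z)=\epsilon_vn_j\,\alpha_z(x)+n_i\,\alpha_{1-z}(y),\qquad \phi=\operatorname{dist}(\psi,2\mathbb Z).$$
The function $\psi$ has no critical points on any slice $z=\text{constant}$. The function $\phi$ is invariant under the half-turns about $\mathbb Z^2$, so it descends to a map $B\to[0,1]$. We take the discs removed from the plane to be so small that $\phi<1/2$ on them.

On the two pairs of pants at $z=0$, we have $\phi=\operatorname{dist}(n_iy,2\mathbb Z)$, and there is a similar formula at $z=1$. The gluing maps respect seams. So the co-ordinates may be chosen to change, across each pair of pants, by $y\mapsto\pm y$ or $y\mapsto1\pm y$, with $x$ in place of $y$ where appropriate. As $n_i$ is even, the functions on adjacent blocks agree. Extend $\phi$ to the other hemisphere by requiring $\phi\circ h=\phi$. Since $h$ preserves orientation and the signing is symmetric, the same formulae hold there.

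On the torus of $c_i$, the functions $\pm\psi$, with signs chosen so that they increase along $m$, combine to give a fibration over $\mathbb R/2\mathbb Z$. This increases by $\ell_i$ along $m$. Along $l$, it increases by
$$\sum_{j\ne i}\ \sum_{v\in c_i\cap c_j}\epsilon_vn_j=2\sum_ja_{ij}\ell_j=\rho_i\ell_i .$$
So its fibres have the filling slope. We extend it equivariantly over the filling solid torus, making it constant on meridian discs. Thus $\phi$ is defined on the union $X'$ of $X$ with the solid tori of the strands. Let $F=\phi^{-1}(1/2)$. This is a closed two-sided surface, and $h$ preserves it and each of its sides.

*Every component of $F$ has negative Euler characteristic.* In each block, $F$ consists of annuli running from $z=0$ to $z=1$. Cut $F$ along their core curves. Each resulting piece is homotopy equivalent to a graph, whose vertices are meridian discs in the solid torus of some $c_i$, and whose edges are arcs in pairs of pants. The boundary of each disc meets every pair of pants along $c_i$, and there are at least four of these. So every vertex has valence at least four, and every piece has negative Euler characteristic.

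*The surface $F$ is incompressible.* Locally, $\phi$ is the distance from $2\mathbb Z$ of a function with no critical points. So one side of $F$, namely $\phi^{-1}[1/2,1]$, is an $I$-bundle over the closed surface $\phi^{-1}(1)$. This side has incompressible boundary.

Let $S=\phi^{-1}(0)$. Near the corner at the origin,
$$\psi=\epsilon_vn_jzx+n_i(1-z)y,$$
and the other corners are similar. So in each slice of $\Pi\times[0,1]$, the surface $S$ leaves the corner along a single ray. As $z$ runs from $0$ to $1$, this ray travels half way round $m$. Hence $S$ meets each region torus in one curve, of class $l+\kappa m$ with $|\kappa|\le t/2$. This curve winds $|\rho_T+\kappa|\ge2$ times round the filling solid torus.

The set $\phi^{-1}[0,1/2]$ is a regular neighbourhood of $S\cup\partial X'$ in $X'$. The second side of $F$ in $M$ is therefore an $I$-bundle over $S$, with a separate solid torus attached along each vertical annulus. Each annulus winds at least twice round its solid torus. No component of $S$ is a disc, since that would give a sphere component of $F$.

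It follows that the annuli, and the remaining parts of the boundaries of the pieces, are incompressible in the pieces. No disc in one of the solid tori crosses its annulus exactly once, because the winding number is at least two. The same holds in the $I$-bundle, as noted in Section 2. By Lemma 2.1, this side also has incompressible boundary.

*The quotient of $F$ gives a meridional surface.* In a pair of pants over $\partial\Omega$, the seam joining the two region tori is fixed by $h$, and $\phi$ takes the value $1/2$ on it. So $F$ meets the fixed set of $h$. It does so transversely, since $h$ preserves its sides. Let $\Sigma$ be a component of $F/h$ that meets $K$.

Suppose that a simple closed curve in $\Sigma-K$ bounds a disc in $S^3-K$. It lifts to two disjoint curves in $F$. These are null-homotopic in $M$, so they bound discs in $F$ that are exchanged by $h$. The discs are not nested, since $h$ is an involution, and their union is not a sphere. Hence they are disjoint, and they project to a disc in $\Sigma-K$.

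So $\Sigma$ meets the exterior of $K$ in a connected orientable incompressible surface with meridional boundary. This is not an annulus, because $F$ has no sphere components. In an irreducible manifold with torus boundary, such a surface is also boundary-incompressible. Therefore the meridian is a boundary slope. $\square$

## 7. Conclusion

Unless P = NP, no polynomial-time algorithm can tell small knots from large ones, or test whether a given slope is a boundary slope. Theorem 1.1 also shows that smallness is co-NP-complete. So, unless NP = co-NP, there is no system of certificates for small knots that can be checked in polynomial time. In this respect, smallness differs from unknottedness and from bounds on the genus of a classical knot, where both positive and negative answers can be certified.
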